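# Rayleigh potential and exact Lagrangian for the general relativistic Poynting-Robertson effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Rayleigh potential for the general relativistic Poynting-Robertson effect which needs no integrating factor and holds for any radiation field. We then determine when the motion in a radiation beam follows from a Lagrangian alone. On backgrounds which are vacuum or sourced by the beam, with cosmological constant Λ ≥ 0, this happens locally exactly when the radiation tensor is the covariant derivative of a null vector. The Lagrangian is then given in closed form. None exists for any beam in the Schwarzschild or Kerr spacetime.

## Introduction

A dissipative force can enter Lagrangian mechanics in two ways. One may keep the Lagrangian of the conservative motion and add the velocity gradient of a Rayleigh potential. Alternatively, one may seek a new Lagrangian whose extremals are the damped trajectories themselves. Only the second route gives a stationary action and a Hamiltonian. It is the inverse problem of the calculus of variations in the sense of Douglas [1], where the integrating factor may be any invertible matrix depending on time, position and velocity.

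We study both routes for the Poynting-Robertson (PR) effect [2]. In general relativity (GR), a test particle with four-velocity $U$ obeys

$$\nabla_UU^\alpha=F^\alpha,\qquad F^\alpha=-T^\alpha{}_\beta U^\beta-T_{\mu\nu}U^\mu U^\nu\,U^\alpha, \tag{1}$$

where $T$ is the radiation stress-energy tensor multiplied by the cross section per unit mass $\tilde\sigma$. The standard models use a *beam*, namely a divergence-free tensor $T=\ell\otimes\ell$ with $\ell$ a nonvanishing future null vector. They have been developed in the Kerr [3,4], Vaidya [5] and plane-wave [6] spacetimes.

De Falco, Battista and Falanga [7] showed that the force of a beam becomes a velocity gradient after multiplication by an integrating factor. De Falco and Battista [8,9] found the corresponding logarithmic potential, with a factor $\mu\propto(\ell\cdot U)^{-2}$. Their potential generates $\mu F$ rather than $F$. Extended sources and frequency-dependent cross sections are listed as future work in the review [10]. To our knowledge, it has not been decided whether Eq. (1) has a Lagrangian of its own.

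In this letter we remove the integrating factor for every radiation field, and we solve the inverse problem for beams on backgrounds satisfying

$$R_{\alpha\beta}=\Lambda g_{\alpha\beta}+\varphi\,T_{\alpha\beta},\qquad \Lambda\ge0. \tag{2}$$

Here $\Lambda$ is constant and $\varphi$ is any function, equal to zero for a test beam. We first derive conditions which every Lagrangian must satisfy on the light cone. We then solve them and discuss the consequences.

## Method

All fields are smooth. The signature is $(-+++)$, $R(A,C)=[\nabla_A,\nabla_C]-\nabla_{[A,C]}$, and $|y|=\sqrt{-y\cdot y}$.

We call the motion in a beam *variational* on an open region $\mathcal O$ if its worldlines are the extremals of a Lagrangian $\mathcal L$ which is positively homogeneous of degree one in the velocity $y$ and has a velocity Hessian $\mathcal L_{yy}$ of rank three. Equivalently, there is a regular, possibly time-dependent, Lagrangian in a coordinate time. We require $\mathcal L$ to be defined only for fast particles: every future null vector over $\mathcal O$ not parallel to $\ell$ must have a neighbourhood in $T\mathcal O$ whose timelike vectors lie in its domain.

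We use the known description of Lagrangians by closed two-forms (see [11]) and Douglas's idea of differentiating the resulting conditions along the motion [1]. The additional step is to continue the two-form to the light cone. For this we use the variable $w=-1/(\ell\cdot U)$, whose plane-wave counterpart underlies Di Piazza's solution of the Landau-Lifshitz equation [12].

### Phase space

Conservation of $T$ makes the rays geodesic. Choose a null frame $(\ell,n,e_1,e_2)$ with $\ell\cdot n=-1$ and $e_i$ parallel along the rays. Define the optical and tidal matrices

$$b_{ij}=e_i\cdot\nabla_{e_j}\ell,\qquad Q_{ij}=e_i\cdot R(e_j,\ell)\ell .$$

Write $b=\theta+\omega J+\Sigma$, where $J$ is the rotation by a right angle and $\Sigma$ is symmetric and trace-free, with $\Sigma^2=\sigma^2$. Scalars stand for multiples of the identity. Conservation and the Sachs equation [13] read

$$\nabla_\ell\ell=-\theta\ell,\qquad \ell(b)=-\theta b-b^2-Q . \tag{3}$$

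Normalise the velocity by $\ell\cdot y=-1$. Then $|y|=w$ and

$$y=n+x+(\tau+\tfrac12w^2)\,\ell,\qquad x=x_ie_i,\quad \tau=\tfrac12\,x\cdot x .$$

For $X=X_ie_i$ put $\hat X=X+(x\cdot X)\ell$, which is orthogonal to $\ell$ and $y$. With $B(A,C)=C\cdot\nabla_A\ell$, define

$$\kappa=B(y,y),\qquad a\cdot X=B(y,\hat X),\qquad c\cdot X=B(\hat X,y),$$

$$\rho_0=\ell\cdot R(\ell,y)y,\qquad \rho\cdot X=\ell\cdot R(\hat X,y)y,\qquad Y\cdot\mathcal RX=\hat Y\cdot R(\hat X,y)y .$$

These are polynomials in $x$ and $w^2$. In particular, with $a_0,c_0,\kappa_0$ depending on position only,

$$a=a_0+bx,\qquad c=c_0+(b^T+\theta)x,$$
$$\kappa=\kappa_0+(a_0+c_0)\cdot x+x\cdot bx+\theta(\tau+\tfrac12w^2).$$

Let $\Gamma$ denote the derivative along the motion. Equation (1) becomes

$$\nabla_yy=w\ell+\kappa y,\qquad \Gamma w=1+\kappa w,$$
$$\Gamma x_i=\kappa x_i-(\tau+\tfrac12w^2)a_i+(n+x)\cdot\nabla_ye_i . \tag{4}$$

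*The flow is therefore smooth at $w=0$ and crosses that hypersurface transversally.*

A prime will mean $\Gamma$ on scalars and the projected covariant derivative on transverse tensors:

$$X'_i=\Gamma X_i+(x\cdot X)a_i-(a\cdot X)x_i+(e_i\cdot\nabla_{n+x}e_j)X_j . \tag{5}$$

With this notation,

$$\nabla_y\ell=\hat a-\kappa\ell,\qquad \nabla_y\hat X=\widehat{X'}+(a\cdot X)(y-w^2\ell). \tag{6}$$

### The invariant two-form

Connect neighbouring worldlines by a vector $\xi$ with $\ell\cdot\xi=0$. The normalisation of $y$ allows us to write

$$\xi=z\ell+\hat X,\qquad \nabla_\xi y=wZ\ell+\hat Y+B(\xi,y)\,y,$$

where $Z=\delta w-wB(\xi,y)$ and $B(\xi,y)=\theta z+c\cdot X$. The quantities $(z,X,Z,Y)$ are linear coordinates on the tangent space of phase space modulo $\Gamma$, also at $w=0$. With $\nu=B(\xi,y)-a\cdot X$, we have

$$\nabla_y\xi=\nabla_\xi y-\nu y,\qquad \nabla_y\nabla_\xi y=-R(\xi,y)y+(\nabla_\xi-\nu)(w\ell+\kappa y).$$

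Taking components modulo $y$ by means of Eq. (6) gives

$$\begin{aligned}
z'&=\kappa z+w^2a\cdot X+wZ,\\
X'&=-za+Y,\\
Z'&=\kappa Z+w\,a\cdot Y-(2\theta+w\rho_0)z+(a-2c-w\rho)\cdot X,\\
Y'&=\kappa Y-wZa-z\rho+(wb-\mathcal R)X .
\end{aligned} \tag{7}$$

Suppose that $\mathcal L$ exists. Let $P=\partial\mathcal L/\partial y$, regarded as a one-form on phase space, and put $\Omega=dP$. Then

$$\Omega=Z\wedge(\lambda z+w\beta\cdot X)+Y_i\wedge(\beta_iz+h_{ij}X_j)+z\wedge(N\cdot X)+\vartheta\,X_1\wedge X_2$$

for some $N$ and $\vartheta$, where

$$\lambda=w\mathcal L_{yy}(\ell,\ell),\qquad \beta_i=\mathcal L_{yy}(\ell,\hat e_i),\qquad h_{ij}=\mathcal L_{yy}(\hat e_i,\hat e_j).$$

The form $\Omega$ is closed and its kernel is spanned by $\Gamma$. In a flow box it is thus the pull-back of a symplectic form on a transversal. By transversality it extends smoothly to $w=0$, with rank six.

We now insert Eq. (7) in the statement that $\Omega$ is invariant under the flow. Write $\mathcal D=(\ )'+\kappa$ and $(a\otimes\beta)X=(\beta\cdot X)a$. The $Y\wedge X$ terms give $\vartheta=0$ and

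$$\mathcal Dh=-w^2(a\otimes\beta+\beta\otimes a). \tag{8}$$

The $Z\wedge X$ and $Y\wedge z$ terms give

$$\mathcal D(w\beta)-w(h-w\lambda)a+wN=0,\qquad \mathcal D\beta+\kappa\beta-(h-w\lambda)a-N=0 .$$

Because $w'=1+\kappa w$, these are equivalent to

$$\beta=-2wN,\qquad (3+4\kappa w)N+2w\,\mathcal DN+(h-w\lambda)a=0. \tag{9}$$

The $Z\wedge z$, $z\wedge X$ and $X\wedge X$ terms give

$$\begin{aligned}
\mathcal D\lambda&=-\kappa\lambda-4w^2a\cdot N,\\
\mathcal DN&=(h-w\lambda)\rho+\lambda(a-2c)+2w\mathcal RN+O(w^2),\\
[h,\mathcal R]&=O(w).
\end{aligned} \tag{10}$$

Further identities hold because $\mathcal L_{yy}$ is a Hessian. With $\partial_i=\partial/\partial x_i$, we have $\partial_wy=w\ell$, $\partial_iy=\hat e_i$ and $\partial_i\hat e_j=\delta_{ij}\ell$. Hence

$$\partial_i\lambda=\partial_w\beta_i,\qquad \partial_wh_{ij}=w\,\partial_i\beta_j-\lambda\delta_{ij}, \tag{11}$$

and $\partial_kh_{ij}-\delta_{ki}\beta_j-\delta_{kj}\beta_i$ is totally symmetric.

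### Conditions on the light cone

At $w=0$, Eq. (9) gives $\beta=0$ and $N=-ha/3$. Substitute $\mathcal DN$ from Eq. (10) in Eq. (9) and apply $\mathcal D$. This yields $A_0+wA_1=O(w^2)$, where

$$A_0=4\kappa N+h(a'+5\rho)+\lambda(4a-10c),$$
$$A_1=(4\kappa^2+4\kappa'+14\mathcal R)N+h(6\kappa\rho+2\rho')+\lambda\,[4\kappa(a-2c)-7\rho+a'-4c'] .$$

Thus $A_0=0$ and $\mathcal DA_0+A_1=0$ at $w=0$. Collecting these results, *at $w=0$ and for every $x\in\mathbb R^2$* we have

$$\lambda\det h\ne0,\qquad [h,\mathcal R]=0, \tag{12}$$

$$\partial_kh_{ij}\ \text{totally symmetric},\qquad \partial\lambda=\tfrac23\,ha, \tag{13}$$

$$h^\bullet+\kappa h=\lambda, \tag{14}$$

$$hu_0=\lambda v_0,\qquad hu_1=\lambda v_1 . \tag{15}$$

Here $h^\bullet=h'-\partial_wh$ is the derivative along null geodesics, so that Eq. (14) follows from Eqs. (8) and (11). The vectors in Eq. (15) depend only on the metric and the beam:

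$$\begin{aligned}
u_0&=a'+5\rho-\tfrac43\kappa a,\\
v_0&=10c-4a,\\
u_1&=a''+7\rho'+10\kappa\rho-\tfrac13(4\kappa^2+8\kappa'+14\mathcal R)a,\\
v_1&=14c'-5a'+7\rho+\kappa(6c-4a).
\end{aligned} \tag{16}$$

The curl of Eq. (13) shows in addition that $hb$ is symmetric.

### Two algebraic tools

The first tool is degree counting at $w=0$. By Eqs. (4) and (5), a prime raises the degree in $x$ of the polynomials above by at most two. The bivector $\ell\wedge y$ has degree one, and $\hat X\wedge y$ has leading part $(\tau X-(x\cdot X)x)\wedge\ell$. Hence $\rho$ and $\mathcal R$ have degrees at most three and four. If $Q=0$, their degrees are at most two and three.

For the second tool, put $m=(e_1+ie_2)/\sqrt2$ and $\zeta=m\cdot x$. Since $\hat m\wedge y=(m+\zeta\ell)\wedge(n+\zeta\bar m)$, the quantity $\Psi=m\cdot\mathcal Rm$ is a polynomial in $\zeta$ alone. Its coefficient of $\zeta^j$ is the Weyl scalar $\Psi_{4-j}$, up to conjugation and a nonzero factor. In particular, that of $\zeta^4$ is $\bar m\cdot Q\bar m$.

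**Lemma.** *Suppose that, at a spacetime point, $\Psi$ is nonconstant and $hG$ is symmetric for all $x$, where $G$ is a constant nonscalar matrix. Then $h$ is a scalar independent of $x$.*

*Proof.* Put $H=m\cdot hm$. By Eq. (12), $H\bar\Psi$ is real. At a root of $\Psi$ the phase of $\Psi$ modulo $\pi$ has no limit, so $H$ vanishes there. At that root $h$ is a nonzero scalar, whence $G$ is symmetric. Therefore $[h,G]=0$ for all $x$, and $H$ lies on a fixed real line in $\mathbb C$.

Wherever $H\neq0$, $\Psi$ lies on the same line. Since $\Psi$ is an open map, $H\equiv0$. Thus $h$ is a scalar, and the total symmetry in Eq. (13) makes it independent of $x$. ∎

## General relativistic PR effect

### Rayleigh potential

For any metric and any symmetric tensor $T$, define

$$V=\frac{T_{\alpha\beta}\,y^\alpha y^\beta}{2|y|^2}. \tag{17}$$

Since $\partial|y|^2/\partial y^\alpha=-2y_\alpha$, at $y=U$ we find

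$$-\frac{\partial V}{\partial y^\alpha}=-T_{\alpha\beta}U^\beta-T(U,U)\,U_\alpha=F_\alpha .$$

So Eq. (1) is the Lagrange equation of $\frac12\,y\cdot y$ with Rayleigh potential $V$, and no integrating factor occurs.

The construction extends to a bounded continuous cross section $\tilde\sigma(E)$ and a distribution $d\mathcal N(k)$ of photon momenta with finite energy density. Put $E=-k\cdot y/|y|$. At $y=U$ the force is $\int\tilde\sigma(E)E\,(k-EU)\,d\mathcal N$, and $\partial E/\partial y=-(k-EU)$. The potential is therefore

$$V=\int d\mathcal N(k)\int_0^{E}\tilde\sigma(\epsilon)\,\epsilon\,d\epsilon . \tag{18}$$

### Construction of the Lagrangian

Suppose that a beam satisfies $T_{\alpha\beta}=\nabla_\alpha K_\beta$ with $K$ a nonvanishing null vector. Differentiating $K\cdot K=0$ gives $\ell\cdot K=0$, so $K$ is parallel to $\ell$. Set

$$\boxed{\ \mathcal L=|y|+(K\cdot y)\,\ln\left|1-\frac{|y|}{K\cdot y}\right|\ } \tag{19}$$

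and write $p=K\cdot y$. This function is smooth on the future timelike vectors with $|y|\ne p$, which form an admissible domain. If $K$ is future directed, it is smooth on all future timelike vectors. Its Hessian has rank three, because

$$\lambda=-(w-p)^{-2},\qquad \beta=0,\qquad h=-(w-p)^{-1}.$$

Regard $\mathcal L$ as a function of $|y|$ and $p$, and let a dot denote the proper-time derivative. The terms containing $\nabla K$ cancel from the Euler-Lagrange equations because $\nabla K$ is symmetric. At $|y|=1$ we have $\partial\mathcal L/\partial|y|=(1-p)^{-1}$ and $\partial^2\mathcal L/\partial p^2=-p^{-1}(1-p)^{-2}$. The equations thus read

$$\nabla_U\frac{U}{1-p}=-\frac{\dot p\,K}{p(1-p)^2},\qquad\text{that is,}\qquad \nabla_UU=-\frac{\dot p}{1-p}\Big(\frac Kp+U\Big).$$

Inserting this in $\dot p=K\cdot\nabla_UU+T(U,U)$ gives $\dot p=(1-p)\,T(U,U)$. Since $T(U,U)K^\alpha/p=T^\alpha{}_\beta U^\beta$, every extremal solves Eq. (1). By regularity an extremal passes through every initial condition in the domain, so the two families of curves coincide.

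We now prove the converse. Assume Eq. (2), and let the motion be variational on $\mathcal O$. Note that $\operatorname{tr}Q=R_{\alpha\beta}\ell^\alpha\ell^\beta=0$.

### The beam has no shear

Work on the open set where $\sigma\ne0$. If $\Psi$ were nonconstant at a point, the Lemma with $G=b$ would give $h=f$ nearby, with $f\neq0$ a function of position. By Eq. (14), the quadratic part of $\lambda$ would be $f\,x\cdot bx$ plus a multiple of $\tau$. By Eq. (13), it would be $\frac13f\,x\cdot bx$. This forces $\sigma=0$. Hence $\Psi$ is constant in $\zeta$, and $Q=0$.

Differentiating the symmetry of $hb$ with Eq. (14) shows that $\lambda b+hb'$ is symmetric. These two symmetry conditions and $hu_0=\lambda v_0$ are four linear equations for the four unknowns $(h,\lambda)$. Their determinant is a polynomial in $x$ of degree at most six, which must vanish identically. Its sextic part is the determinant formed with the terms of degrees two, three and one in $b'$, $u_0$ and $v_0$ respectively.

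We evaluate this part at a complex null vector $x$ with $Jx=ix$. Let $\tilde x$ be null with $x\cdot\tilde x=1$. Keeping only leading terms, we have $\tau=0$ and $\kappa=x\cdot bx\ne0$. With $\eta=\theta+i\omega$,

$$a=bx=\eta x+\kappa\tilde x,\qquad b\tilde x=\bar\eta\,\tilde x+\sigma^2x/\kappa .$$

By Eq. (4), $\Gamma x=\kappa x$. The rotation $X\mapsto(x\cdot X)a-(a\cdot X)x$ in Eq. (5) sends $x$ to $-\kappa x$ and $\tilde x$ to $\kappa\tilde x$. Therefore

$$a'=b'x=2\kappa^2\tilde x,\qquad b'\tilde x=-2\sigma^2x,$$
$$u_0=-\tfrac43\kappa\eta\,x+\tfrac23\kappa^2\tilde x,\qquad v_0=(16\theta-14i\omega)x+6\kappa\tilde x .$$

In the unknowns $f_0=x\cdot h\tilde x$, $f_+=\kappa\,\tilde x\cdot h\tilde x$, $f_-=x\cdot hx/\kappa$ and $l=\lambda/\kappa$, the four equations are

$$2i\omega f_0+f_+-\sigma^2f_-=0,\qquad i\omega l+f_++\sigma^2f_-=0,$$
$$f_0-2\eta f_-=9l,\qquad f_+-2\eta f_0=(24\theta-21i\omega)\,l .$$

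Their determinant vanishes exactly when

$$\sigma^2(84\theta+13i\omega)=4i\omega\,(25\theta^2+19\omega^2+6i\theta\omega). \tag{20}$$

The real part gives $\theta=0$ on the whole open set. The trace of Eq. (3) then gives $\omega^2=\sigma^2\neq0$. The imaginary part of Eq. (20) requires $13\sigma^2=76\omega^2$, a contradiction. Thus $\sigma\equiv0$.

### The beam has no twist and no expansion

Where $\omega\ne0$, the symmetry of $hb$ now gives $\operatorname{tr}h=0$. The trace of Eq. (14) gives $\lambda=0$, contrary to Eq. (12). Hence $b=\theta$.

By Eq. (3), $Q$ is a scalar, so $Q=0$ and $\ell(\theta)=-2\theta^2$. Writing $\simeq$ for equality of leading terms, we find

$$a\simeq\theta x,\quad c\simeq2\theta x,\quad \kappa\simeq3\theta\tau,\quad x'\simeq2\theta\tau x,\quad \theta'\simeq-2\theta^2\tau,\quad \kappa'\simeq6\theta^2\tau^2 .$$

The cubic terms of $a'$ and $c'$ cancel, and Eq. (16) gives

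$$u_0\simeq-4\theta^2\tau x,\quad v_0\simeq16\theta x,\quad u_1\simeq-28\theta^3\tau^2x,\quad v_1\simeq24\theta^2\tau x .$$

Since $h$ is symmetric and $\lambda\ne0$, Eq. (15) implies

$$0=u_0\cdot v_1-u_1\cdot v_0\simeq704\,\theta^4\tau^3 . \tag{21}$$

Therefore $b\equiv0$. So far we have used only the consequence $R_{\alpha\beta}\ell^\alpha\ell^\beta=0$ of Eq. (2).

### The direction of the beam is parallel

Now $a$, $c$ and $v_0$ are independent of $x$, and

$$\nabla_A\ell=-(\ell\cdot A)\,a-\chi(A)\,\ell,\qquad \chi(\ell)=0,\quad \chi(X)=c\cdot X .$$

We use the following part of the Goldberg-Sachs theorem [13, Ch. 7]: if $\ell$ is geodesic and shear-free, and the Ricci tensor vanishes on the plane spanned by $\ell$ and $m$, then $\Psi_0=\Psi_1=0$.

Let $C$ be the Weyl tensor and define $Y\cdot\mathcal EX=Y\cdot C(X,n)\ell$. Then $\mathcal E=\alpha+\tilde\alpha J$, where $\alpha$ and $\tilde\alpha$ are the real and imaginary parts of $\Psi_2$, up to signs. The Ricci identity for $R(X,n)\ell$ gives

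$$Y\cdot\nabla_Xa=Y\cdot(\mathcal E-\Lambda/3-a\otimes a)X, \tag{22}$$

and that for $R(\ell,n)\ell$ gives $Y\cdot\nabla_\ell a=0$. By Eq. (5), $a'$ is affine in $x$, with linear part $\mathcal E-\Lambda/3-|a|^2$.

Only the Weyl tensor contributes to $\rho$, which is also affine. By the cyclic and trace identities, the linear part of $\rho\cdot X$ is

$$-x\cdot C(X,n)\ell-n\cdot C(X,x)\ell-(x\cdot X)\,n\cdot C(\ell,n)\ell=-3X\cdot\mathcal E^Tx .$$

Consequently $u_0=u_0(0)+Mx$, with

$$M=S+16\tilde\alpha J-\tfrac43\,a\otimes(a+c),\qquad S=-14\alpha-\Lambda/3-|a|^2 . \tag{23}$$

The matrix $M$ is singular. Otherwise $u_0$ would have a zero, and Eqs. (12) and (15) would give $v_0=0$ and then $u_0\equiv0$. Moreover, the curl of $hu_0=\lambda v_0$, together with Eq. (13), shows that $hG$ is symmetric, where

$$G=M+\tfrac23\,a\otimes v_0=S+16\tilde\alpha J+a\otimes d,\qquad d=\tfrac{16}3c-4a .$$

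Suppose that $a\ne0$ on an open set. We reach a contradiction in three steps.

*First, $\tilde\alpha=0$.* If not, $\Psi$ is nonconstant and $G$ is nonscalar. By the Lemma, $h$ is a scalar independent of $x$. Equations (13) and (15) then give $M=\frac23v_0\otimes a$. Taking $e_1$ along $a$, the off-diagonal entries are

$$16\tilde\alpha J_{12}=\tfrac43|a|c_2,\qquad 16\tilde\alpha J_{21}=\tfrac{20}3|a|c_2 .$$

Since $J$ is antisymmetric, these force $\tilde\alpha=0$.

*Second, $S=0$ or $S=\frac73|a|^2$.* If $d=0$, this is the condition $\det M=0$. If $d\ne0$, the symmetry of $hG$ makes $ha$ parallel to $d$. Then $hJd=\psi\,Ja$, with $\psi(x)$ nowhere zero, and Eq. (15) gives

$$\psi\,(S\,Ja\cdot x+\text{const})=\lambda\,Jd\cdot v_0 .$$

The right side vanishes either for all $x$ or for none, so $S=0$.

*Third, both values are impossible.* Locally we have

$$s|a|^2+\Lambda/3=-14\alpha,\qquad s\in\{1,\tfrac{10}3\}. \tag{24}$$

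Equation (22) gives $X(|a|^2)=2(\alpha-\Lambda/3-|a|^2)\,a\cdot X$. The Newman-Penrose Bianchi identity for $\delta\Psi_2$ [13, Ch. 7] reduces here to $X(\alpha)=-3\alpha\,a\cdot X$. Differentiating Eq. (24) and eliminating $|a|^2$, we obtain

$$(s-7)\,\alpha=(s-1)\Lambda/3 .$$

Thus $\alpha$ is constant, and hence zero by the Bianchi identity. This contradicts Eq. (24), because $\Lambda\ge0$. We conclude that $a\equiv0$.

### Construction of the null vector

We now have $\nabla\ell=-\chi\otimes\ell$. By the Frobenius theorem, locally $\ell=\Phi k$ with $k=-\nabla t$ and $\Phi>0$. Symmetry of $\nabla k$ gives $\nabla k=\gamma\,k\otimes k$ for some function $\gamma$. It follows that

$$\ell(\Phi)=0,\qquad c\cdot X=-X(\ln\Phi),\qquad \kappa=\gamma/\Phi-y(\ln\Phi).$$

If $N=N_jw^j+O(w^{j+1})$, Eq. (9) gives $(3+2j)N_j=0$. So $N$ and $\beta$ vanish to all orders at $w=0$. By Eq. (11), the coefficients of the Taylor series

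$$\lambda\sim\Phi^2\sum_{j\ge0}\lambda_j\,(\Phi w)^j$$

are independent of $x$.

Insert this series in $\lambda'=-2\kappa\lambda$, using $(\Phi w)'=\Phi+\gamma w$. Order by order, the dependence on $x$ shows that $\ell$ and $e_i$ annihilate $\lambda_j$. Hence $\lambda_j=\lambda_j(t)$, and

$$\frac{d\lambda_j}{dt}+(j+1)\Phi^2\lambda_{j+1}+(j+2)\gamma\lambda_j=0. \tag{25}$$

Since $\lambda_0\ne0$, we can relabel $t$ so that $|\lambda_0|=1$. The cases $j=0,1$ become

$$\gamma=q(t)\,\Phi^2,\qquad q=-\frac{\lambda_1}{2\lambda_0},\qquad \frac{d\lambda_1}{dt}+\Phi^2(2\lambda_2+3q\lambda_1)=0 .$$

Where $c\ne0$, $\Phi$ varies along the wavefronts $t=\text{const}$. The last equation then makes $\lambda_1$, and hence $q$, constant. If $q$ vanished, $k$ would be covariantly constant. We would have $\rho=0$ and $u_0=0$, and Eq. (15) would give $c=0$. Thus $q\ne0$, and $K=k/q$ satisfies $\nabla K=T$.

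In the interior of the set $c=0$, both $\Phi$ and $\gamma$ depend on $t$ only. Then $K=f(t)\,k$ satisfies $\nabla K=T$ for any positive local solution of $\gamma f-df/dt=\Phi^2$.

The union of these two open sets is dense in $\mathcal O$. We have proved the following result.

**Theorem.** *Let $T$ be a beam in a spacetime satisfying Eq. (2). If $T_{\alpha\beta}=\nabla_\alpha K_\beta$ for a nonvanishing null vector field $K$, the PR motion is variational, with Lagrangian (19). Conversely, if the PR motion is variational on $\mathcal O$, such a field $K$ exists near every point of an open dense subset of $\mathcal O$.*

## Results and discussions

On the mass shell, the potential (17) is $\tilde\sigma/2$ times the radiation energy density measured by the particle. The integrating factor of Refs. [7–9] is needed when the polynomial expression (1) is kept off the shell $|y|=1$. The motion does not depend on that choice of extension. Equations (17) and (18) also cover the extended sources and frequency-dependent cross sections mentioned in Ref. [10].

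The Theorem shows that the Rayleigh potential cannot be absorbed into a Lagrangian around a compact object. If $T=\nabla K$, the contracted Ricci identity gives

$$\Lambda K_\alpha=R_{\alpha\beta}K^\beta=\nabla^\beta T_{\alpha\beta}-\nabla_\alpha T^\beta{}_\beta=0 .$$

Equation (22) with $a=0$ then gives $\Psi_2=0$. Hence *a variational PR motion requires $\Lambda=0$ and a Weyl tensor of Petrov type III, N or O.* The Schwarzschild and Kerr metrics with nonzero mass are of type D everywhere. No beam in any open region of these spacetimes yields a variational motion, whatever the spin, luminosity or photon impact parameters.

Expanding beams are excluded under the weaker hypothesis $R_{\alpha\beta}\ell^\alpha\ell^\beta=0$, by Eqs. (20) and (21). This covers Robertson's point source in flat spacetime, the Vaidya model [5], and either sign of $\Lambda$.

The positive case includes all transversally uniform beams along the rays of a pp-wave,

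$$ds^2=-2\,dt\,dr+\mathcal H(t,q_1,q_2)\,dt^2+dq_1^2+dq_2^2,\qquad T=\Phi(t)^2dt^2 .$$

Among them are the plane electromagnetic waves of Ref. [6]. For a pulse, take $f(t)=f_\infty+\int_t^\infty\Phi^2$ with a constant $f_\infty>0$. Then Eq. (19) becomes

$$\mathcal L=|y|-f\,y^t\ln\Big(1+\frac{|y|}{f\,y^t}\Big),$$

which is regular for all future timelike velocities. Non-uniform examples arise in the Ricci-flat type III waves with $\nabla k=\gamma\,k\otimes k$ [13, Ch. 31]. Wherever $\gamma\ne0$, one takes $T=|\gamma|\,k\otimes k$ and $K=\pm k$.

In all these cases the damped motion is Hamiltonian. With $\Pi=-\partial\mathcal L/\partial y$ and $j=K\cdot\Pi$, Eq. (19) gives $\Pi=(1+j)U+(1+j+\ln|j|)K$. The mass shell is therefore replaced by

$$\Pi\cdot\Pi+1=j^2+2j\ln|j| .$$

The function (19) is a Finsler Lagrangian of $(\alpha,\beta)$ type. Other Lagrangians of this type built on a null one-form appear in the study of Berwald spacetimes [14].

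## Conclusions

The PR force has a Rayleigh potential without integrating factor in every spacetime and every radiation field. For a beam on a background satisfying Eq. (2), the motion has a Lagrangian of its own exactly when $T=\nabla K$ with $K$ null, in the local sense of the Theorem. Equation (19) is then such a Lagrangian.

The non-existence result concerns the full three-dimensional motion and Lagrangians valid up to arbitrarily high speeds. It does not address equatorial motion alone, bounded ranges of velocities, or formulations with auxiliary variables. The classification remains open for non-expanding beams with $\Lambda<0$, for backgrounds containing other matter, and for superpositions of beams. Conditions (12)–(16) were derived without field equations, so they apply unchanged to the first two of these problems.
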